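\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ex}{\mathrm{E}}

\begin{document}

\title{A Short Derivation of the Probability of Satisfiability\\
of Random Horn-SAT Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Moore, Istrate,
Demopoulos and Vardi on the limiting probability that a random Horn
formula is satisfiable. Applying one random permutation to the positive
literals turns unit resolution into a scan of the variables in an order
independent of the original formula. What remains is a balls-in-bins
count, for which Chebyshev's inequality is enough. The argument works
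under a weaker hypothesis than the original one, and so also covers the
critical point of 1-3-Horn-SAT.
\end{abstract}

\section{Introduction}

Random constraint satisfaction problems often undergo \emph{phase
transitions}, in which a small change in the density of constraints
causes a large change in the probability of satisfiability. These are
much easier to observe than to prove. The threshold of random 2-SAT was
located in the 1990s~\cite{CR92,Goe96}, but for 3-SAT even the existence
of a limiting threshold was settled only in preprints of
2026~\cite{Car26,OAI26}.

Horn-SAT, where no clause has more than one positive literal, is more
accessible. It is decided in linear time by unit resolution~\cite{DG84},
and several random models of it can be solved exactly.
Istrate~\cite{Ist02} did this for a model with variable clause length.
Demopoulos and Vardi~\cite{DV06}, prompted by the emptiness problem for
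automata, experimented with fixed clause lengths. Moore, Istrate,
Demopoulos and Vardi~\cite{MIDV07} then explained those experiments, and
found a curve of first-order transitions that ends at a second-order
one. In this paper we give a simpler proof of their main theorem.

Their model is as follows. Fix $k$ and nonnegative reals
$\bd=(d_1,\ldots,d_k)$ with $d_1<1$, and put $m_j=\lfloor d_jn\rfloor$.
The random formula $H^k_{n,\bd}$ on $x_1,\ldots,x_n$ has three kinds of
clauses:
\begin{itemize}
\item the negative unit clause $\overline{x}_1$;
\item a positive unit clause for each member of a uniformly random
$m_1$-subset of $\{x_2,\ldots,x_n\}$;
\item for $j=2,\ldots,k$, a uniform sample of $m_j$ clauses, each with
$j$ distinct variables and exactly one positive literal.
\end{itemize}
The longer clauses may be sampled with or without replacement; we treat
both cases. Define
\begin{equation}\label{eq:g}
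g(t)=\ln\frac{1-t}{1-d_1}+\sum_{j=2}^k d_jt^{j-1},\qquad 0\le t<1 .
\end{equation}
If $d_1>0$ then $g(0)>0$, while $g(t)\to-\infty$ as $t\to1$, so $g$ has
a smallest positive root.

\begin{theorem}\label{thm:main}
Let $d_1>0$, and let $t_0$ be the smallest positive root of $g$. Suppose
that $g$ changes sign at $t_0$, as it does whenever $g'(t_0)\ne0$. Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\Pr\bigl[H^k_{n,\bd}\text{ is satisfiable}\bigr]
=\frac{1-t_0}{1-d_1}.
\end{equation}
\end{theorem}

The case $g'(t_0)\neq0$ is Theorem~1.1 of~\cite{MIDV07}, where the
assumption $d_1>0$ appears in the supporting Lemma~3.1. If $d_1=0$, the
all-false assignment satisfies the formula, so~\eqref{eq:main} holds
trivially with the root $t_0=0$, and with no other.

The class 1-3-Horn-SAT is the case $k=3$, $d_2=0$. Here the sign
condition holds everywhere off the curve of discontinuities found
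in~\cite{MIDV07}. It also holds at the tip of that curve, where
$g'(t_0)=0$.

\begin{proposition}\label{prop:13}
For $H^3_{n,d_1,0,d_3}$ with $d_1>0$, Theorem~\ref{thm:main} applies
unless $d_3>2$ and
\begin{equation}\label{eq:curve}
d_1=1-(1-t_-)\,\e^{d_3t_-^2},\qquad\text{where }
t_-=\tfrac12\Bigl(1-\sqrt{1-2/d_3}\Bigr).
\end{equation}
At the critical point $(d_1,d_3)=(1-\sqrt{\e}/2,\,2)$, the probability
of satisfiability tends to $1/\sqrt{\e}$.
\end{proposition}

The proof in~\cite{MIDV07} follows the clause counts of the formula as
unit resolution shrinks it. It needs four ingredients: the uniformity of
the residual formula given those counts, Wormald's
theorem~\cite{Wor95}, the solution of $k$ coupled differential
equations, and a subcritical branching process to handle the last steps.
We know of no other published proof for this model. Darling and
Norris~\cite{DN05} obtained a parallel result for undirected Poisson
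hypergraphs, by fluid limits of Markov chains. Samuelsson and
Socolar~\cite{SS06} studied cascades of monotone rules on random
networks by tracking the mean and variance of a Markov chain.

The closest argument to ours is that of Scalia-Tomba~\cite{ST85} for
epidemics. It is related to Sellke's construction~\cite{Sel83}, and was
applied to bootstrap percolation on $G(n,p)$ by Janson, {\L}uczak,
Turova and Vallier~\cite[Section~2]{JLTV12}. We borrow two ideas from
it: to write the final size as the first time $s$ at which at most $s$
vertices are active, and to keep exploring after the process has died.
That argument rests on independent activation times for the vertices.
To transplant it, one would pass to a model with independently present
clauses, construct the activation times there, and return to fixed
clause counts by a coupling.

We use a bijection instead (Proposition~\ref{prop:shuffle}). It is valid
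for each individual formula, indeed for any monotone map on sets, and
assumes no independence. As a result we never need the law of a partly
explored formula, or the joint law of the process at different times.
We only count the variables that a \emph{fixed} set implies in
\emph{one} step.

\section{Horn-SAT and Permutations}

Identify the variables with $[n]=\{1,\ldots,n\}$. A clause with exactly
one positive literal is an implication
$b_1\wedge\cdots\wedge b_{j-1}\to h$, with \emph{head} $h$ and
\emph{body} $\{b_1,\ldots,b_{j-1}\}$. A positive unit clause has an
empty body. Given a conjunction of such clauses and $S\subseteq[n]$, let
\[
F(S)=\{\text{heads of the clauses whose body is contained in } S\}.
\]
This is the one-step consequence map of logic programming~\cite{EK76}.
It is \emph{monotone}: $S\subseteq S'$ implies $F(S)\subseteq F(S')$.
The assignment whose true variables are $S$ satisfies the clauses
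exactly when $S$ is \emph{closed}, meaning that $F(S)\subseteq S$.

For any monotone map $F$, the set $[n]$ is closed and so is every
intersection of closed sets. Hence there is a least closed set $B(F)$,
which we call the \emph{backbone}, as in~\cite{MIDV07}. Adding the
clause $\overline{x}_1$ leaves our conjunction satisfiable if and only
if $1\notin B(F)$.

If we replace every head $h$ by $\pi(h)$, for a permutation $\pi$ of
$[n]$, and leave the bodies alone, then $F$ becomes the monotone map
$\pi F\colon S\mapsto\pi(F(S))$.

\begin{proposition}\label{prop:shuffle}
Let $F$ be a monotone map on the subsets of $[n]$. There is a bijection
$\pi\mapsto(v_1,\ldots,v_n)$ from permutations of $[n]$ to orderings of
$[n]$ such that, with $V_s=\{v_1,\ldots,v_s\}$ and $V_0=\emptyset$,
\[
|B(\pi F)|=\min\{s:|F(V_s)|\le s\}.
\]
\end{proposition}

\begin{proof}
We read the values of $\pi$ one at a time. For $s=0,\ldots,n-1$, let
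$u_{s+1}$ be the least element of $F(V_s)\setminus\{u_1,\ldots,u_s\}$
or, if that set is empty, of $[n]\setminus\{u_1,\ldots,u_s\}$. Put
$v_{s+1}=\pi(u_{s+1})$. The list of $v$'s determines the list of $u$'s
by this rule, and hence determines $\pi$. So we have an injection
between two sets of size $n!$, which is a bijection.

Write $B=B(\pi F)$, and let $T\le n$ be the first $s$ with
$F(V_s)\subseteq\{u_1,\ldots,u_s\}$. For $s<T$, monotonicity puts all of
$u_1,\ldots,u_{s+1}$ in $F(V_s)$. Thus $|F(V_s)|>s$ and
$V_{s+1}\subseteq\pi F(V_s)$. Since $\pi F(B)\subseteq B$, induction on
$s$ gives $V_T\subseteq B$. For $s=T$ we have instead $|F(V_T)|\le T$
and $\pi F(V_T)\subseteq V_T$, whence $B\subseteq V_T$. Both sides of
the claimed identity therefore equal $T$.
\end{proof}

\section{Main Result}

As in~\cite{MIDV07}, we find the size of the backbone and then deduce
Theorem~\ref{thm:main} by symmetry. We write w.h.p.\ for ``with
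probability tending to $1$ as $n\to\infty$.''

\begin{lemma}\label{lem:backbone}
Let $N$ be the size of the backbone of $H^k_{n,\bd}$ with the clause
$\overline{x}_1$ deleted. Under the hypotheses of
Theorem~\ref{thm:main}, $N/n\to t_0$ in probability.
\end{lemma}

\begin{proof}
The plan is to show that a set of density $t$, chosen without looking at
the formula, implies in one step a set of density
\[
f(t)=1-(1-d_1)\exp\Bigl(-\sum_{j=2}^k d_jt^{j-1}\Bigr),
\]
and that by Proposition~\ref{prop:shuffle} no other sets need be
considered. (The equation $f(t)=t$ is derived heuristically
in~\cite{MIDV07}.)

\medskip\noindent\emph{Allowing repetitions.}
Let $\psi$ have positive unit clauses on a uniformly random $m_1$-subset
of $[n]$ and, for each $2\le j\le k$, $m_j$ clauses
$b_1\wedge\cdots\wedge b_{j-1}\to h$ whose entries are uniform in $[n]$.
All these choices are independent. Let $A$ be the event that $x_1$ is
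not a unit clause, that no clause repeats a variable, and, if we are
sampling without replacement, that no clause occurs twice. Each legal
clause of length $j$ can be written in $(j-1)!$ ways, so $\psi$
conditioned on $A$ is distributed exactly as the formula of the lemma.
Given that the earlier clauses have not violated $A$, a clause of length
$j\ge2$ does so with probability at most
$\binom j2/n+m_j(j-1)!/n^j\le C/n$, for a constant $C$. Hence
\[
\Pr[A]\ge(1-d_1)(1-C/n)^{m_2+\cdots+m_k},
\]
which tends to a positive constant. As with the configuration
model~\cite{Bol80}, whatever holds w.h.p.\ for $\psi$ still holds
w.h.p.\ given $A$. So it suffices to prove the lemma for $\psi$. Let $F$
be its one-step map.

\medskip\noindent\emph{One step from a fixed set.}
Fix $t\in[0,1]$ and a set $S$ of size $s=\lfloor tn\rfloor$, and let
$Y=n-|F(S)|$. A clause of length $j\ge 2$ has its body in $S$ and its
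head among $r$ given variables with probability $(r/n)(s/n)^{j-1}$.
Therefore, for $r=1,2$,
\[
\ex\binom Yr=\binom{n-m_1}{r}\prod_{j=2}^k
\Bigl(1-\frac rn\Bigl(\frac sn\Bigr)^{j-1}\Bigr)^{m_j}
=\frac{n^r}{r!}\Bigl((1-f(t))^r+o(1)\Bigr).
\]
So $Y/n$ has mean $1-f(t)+o(1)$ and variance $o(1)$, and Chebyshev's
inequality gives $|F(S)|/n\to f(t)$ in probability. The moments depend
only on $s$, so the same holds for a random $s$-set $S$ that is
independent of $\psi$.

\medskip\noindent\emph{Permuting the heads.}
Let $\pi$ be a uniformly random permutation, independent of $\psi$.
Applying $\pi$ to all the heads, those of the unit clauses included,
does not change the distribution of $\psi$. We may therefore take
$N=|B(\pi F)|$. For every value of $\psi$, the bijection of
Proposition~\ref{prop:shuffle} turns $\pi$ into a uniformly random
ordering $v_1,\ldots,v_n$. This ordering is thus \emph{independent of
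$\psi$}. Consequently the nondecreasing function $X(s)=|F(V_s)|$
satisfies
\begin{equation}\label{eq:X}
N=\min\{s:X(s)\le s\},\qquad
X(\lfloor tn\rfloor)/n\to f(t)\ \text{ in probability for each }t\in[0,1].
\end{equation}

\noindent\emph{The first crossing.}
Since $g(t)=\ln\frac{1-t}{1-f(t)}$, the sign of $g(t)$ is that of
$f(t)-t$. So $f(t)>t$ on $[0,t_0)$, and $f(t)<t$ for $t$ slightly larger
than $t_0$. For any $t$ of the latter kind, \eqref{eq:X} gives
$X(\lfloor tn\rfloor)\le\lfloor tn\rfloor$ w.h.p., and so $N\le tn$
w.h.p. This is the upper bound.

For the lower bound, let $I$ be the set of $t\in[0,1]$ such that
$N\ge tn$ w.h.p. It is an interval containing $0$; let $\tau=\sup I$. If
$t\in I$, then w.h.p.
\[
N\ge X(N)\ge X(\lfloor tn\rfloor).
\]
By~\eqref{eq:X}, $I$ then contains $[0,f(t))$, so $f(t)\le\tau$. By
continuity $f(\tau)\le\tau$, which forces $\tau\ge t_0$.
\end{proof}

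\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the set of positive unit clauses of $H^k_{n,\bd}$. The
other $n-m_1$ variables include $x_1$, and exactly $n-N$ of them lie
outside the backbone. Renaming them preserves the distribution of the
longer clauses, so each is equally likely to lie outside. Averaging over
the unit clauses gives
\[
\Pr\bigl[H^k_{n,\bd}\text{ is satisfiable}\bigr]=\frac{n-\ex N}{n-m_1}.
\]
Since $0\le N/n\le1$, Lemma~\ref{lem:backbone} gives $\ex N/n\to t_0$,
and~\eqref{eq:main} follows.
\end{proof}

Two remarks relate this proof to the earlier ones. First, $f(t)-t$ is
the density of unit clauses that~\cite{MIDV07} obtains by solving the
differential equations. The limit in~\eqref{eq:X} remains valid beyond
$t_0$. This is why the last steps of unit resolution need no separate
treatment, and why the derivative at $t_0$ plays no role.

Second, if $g$ touches zero at $t_0$ without changing sign, the same
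proof shows that w.h.p.\ $t_0-\epsilon\le N/n\le t_1+\epsilon$ for every
$\epsilon>0$, where $t_1=\inf\{t:g(t)<0\}$. The theorem
of~\cite{MIDV07} excludes this case, and we claim nothing more about it.
In the corresponding case of the hypergraph model the limit is
random~\cite[Theorem~2.2]{DN05}.

\section{Application to $H^3_{n,d_1,0,d_3}$}

It remains to prove Proposition~\ref{prop:13}, which comes from the
tangency calculation of~\cite{MIDV07}. For this model
\[
g'(t)=\frac{2d_3\,t(1-t)-1}{1-t}.
\]
The function $g$ is positive on $[0,t_0)$ and its zeros are isolated, so
it changes sign at $t_0$ unless $t_0$ is a local minimum. If $d_3\le2$,
then $g$ is strictly decreasing and has no local minimum. If $d_3>2$,
its only local minimum is at $t_-$, and the condition $g(t_-)=0$
is~\eqref{eq:curve}. Finally, at $(d_1,d_3)=(1-\sqrt{\e}/2,\,2)$ the
unique root of $g$ is $t_0=1/2$, and~\eqref{eq:main} gives the limit
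$(1/2)/(\sqrt{\e}/2)=1/\sqrt{\e}$. \qed

\end{document}
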